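\documentclass[12pt,journal,onecolumn,a4paper,draftclsnofoot]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Team MMSE Precoding Achieves the Sum Capacity of Large Radio Stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the downlink sum capacity of a large cell-free network whose transmitters share channel state information (CSI) in one direction along a serial fronthaul. Team minimum mean-square error (TMMSE) precoding is known to be the best linear scheme for such a radio stripe under the hardening bound. We prove that, when the number of transmitters grows at most linearly with the number $K$ of users, no code exceeds its sum rate by more than $o(K)$. The result holds for Rayleigh fading with arbitrary bounded path gains and spatial correlation, for every fixed total power and coherence length, and for sum or per-transmitter power constraints. The converse allows perfect receiver CSI, delayed global CSI at all transmitters, and output feedback. The capacity is given asymptotically by a convex program. It is at most one nat per transmit antenna, a limit which applies to every acyclic way of sharing CSI. In contrast, we show that nonlinear precoding can improve the max-min rate by an arbitrarily large factor.
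\end{abstract}

\section{Introduction}
The benefit of cooperation among transmitters (TXs) depends on how much CSI can cross the fronthaul before it expires. If one node knows all channels, the downlink is a Gaussian broadcast channel, and dirty paper coding achieves its sum capacity \cite{vjg,vt,yc}. Cell-free massive MIMO \cite{ngo} gives up this assumption, and its theory consists largely of achievable rates for linear precoders. These rates can be far below the centralized capacity. Without a converse, one cannot tell whether the loss is caused by the missing information or by the simplicity of the signalling.

\subsection{Radio stripes with unidirectional CSIT sharing}
In a radio stripe \cite{interdonato,shaik}, the TXs are connected in series. After one pass along the cable, TX $l$ knows the channels of TXs $1,\ldots,l$. Miretti, Bj\"ornson, and Gesbert \cite{team} found the optimal linear precoder for this pattern of CSI at the TXs (CSIT), as an application of their TMMSE method. They also showed that its rates saturate at high signal-to-noise ratio (SNR). With i.i.d.\ fading, equal weights, $L$ TXs of $N$ antennas, and $K$ receivers (RXs), each RX obtains at most $L\log\frac{K}{K-N}$ \cite[Lemma~3]{team}.

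Optimality in \cite{team} refers to linearly precoded Gaussian codes, interference treated as noise, and the hardening bound. There are good reasons to expect more from general codes. Each TX knows exactly the interference created by its predecessors, which is the setting of dirty paper coding. The RXs could decode or align interference, and the TXs could exploit outdated CSI \cite{mat}. We ask what the Shannon limit of the architecture is.

\subsection{Summary of contributions and related works}
Our main result, Theorem~\ref{th:capacity}, is that TMMSE precoding achieves the sum capacity of a large radio stripe up to a vanishing gap per RX. No symmetry of the network is required. The capacity is expressed through a deterministic recursion on $K$ numbers, and it is also achieved by a simplified precoder which inverts no matrix in real time.

We then draw three consequences. First, every antenna contributes at most one nat per channel use, so the saturation observed in \cite{team} is a limit of the architecture itself. Second, with i.i.d.\ fading, SNR $P$, and $\alpha$ antennas per RX, the limiting capacity $R$ per RX solves
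\begin{equation}\label{eq:iid}
R+\frac{e^R-1}{P}=\alpha.
\end{equation}
Third, the optimality of linear precoding does not extend to the whole capacity region. There are path-loss profiles for which Tomlinson--Harashima precoding multiplies the max-min rate by any prescribed factor (Theorem~\ref{th:fair}).

The TMMSE method has been extended to multiple stripes \cite{scalable} and to per-TX power constraints \cite{perap}, in both cases for linear precoding under the hardening bound. Converses for multiuser channels with distributed CSIT, such as \cite{bazco,informed}, concern degrees of freedom. To our knowledge, no matching finite-SNR converse was available for unidirectional sharing. Our simplified precoder is a weighted, multi-antenna form of the daisy-chain recursion of \cite{rodriguez}, which was analyzed there for i.i.d.\ fading.

The converse is the main technical contribution. It follows the mutual information along the stripe, one TX at a time, through virtual receivers whose noise levels vary with the position. Several earlier ideas enter the proof. The use of a dual uplink problem to choose the noise goes back to the centralized converses \cite{vjg,vt,yc}. Dependence among the RXs is controlled by a variant of the conditioning argument of \cite{montanari,rt}, and our expansions belong to the calculus of \cite{gsv,payaro}. A related sequential problem, in which each step knows only the past and present columns of a Gaussian matrix, is online vector balancing. Its mean-field limit was recently found in \cite{fiedler}.

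\subsection{Outline and notation}
Section~\ref{sec:model} describes the model and recalls the results we use from \cite{team}. Section~\ref{sec:capacity} establishes the sum capacity, and Section~\ref{sec:applications} gives its consequences. The longer proofs are in the Appendix.

Vectors and matrices are boldface, and sets and $\sigma$-fields are calligraphic. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\mathrm{op}}$ for the operator norm, $\vec{e}_k$ for the $k$-th unit vector, and $\vec{1}$ for the all-one vector. A set used as a subscript collects the corresponding variables. Logarithms are natural, and rates are in nats per channel use.

\section{System model and preliminaries}\label{sec:model}
\subsection{Channel model}
There are $L$ TXs with $N$ antennas and $K$ single-antenna RXs. Transmission spans $n$ blocks of $T$ channel uses. In block $b$, TX $l$ sends $\vec{X}_l[b]\in\mathbb{C}^{N\times T}$, and RX $k$ observes
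\begin{equation}
\vec{y}_k[b]=\sum_{l=1}^L\vec{g}_{l,k}[b]^\herm\vec{X}_l[b]+\vec{n}_k[b]\in\mathbb{C}^{1\times T}.
\end{equation}
The noise has i.i.d.\ $\CN(0,1)$ entries. The channels $\vec{g}_{l,k}[b]\sim\CN(\vec{0},\vec{\Sigma}_{l,k})$ are independent over $(l,k,b)$. We denote by $\vec{H}_l[b]\in\mathbb{C}^{K\times N}$ the matrix with rows $\vec{g}_{l,k}[b]^\herm$, and set $\vec{H}:=[\vec{H}_1,\ldots,\vec{H}_L]$.

\subsection{Codes and performance metric}
The messages $M_1,\ldots,M_K$ are independent and uniform, with rates $R_1,\ldots,R_K$. The signal $\vec{X}_l[b]$ may be any measurable function of all messages, of all channels and outputs of the blocks before $b$, and of the current CSIT
\begin{equation}\label{eq:csit}
\vec{H}_1[b],\ldots,\vec{H}_l[b].
\end{equation}
RX $k$ decodes $M_k$ from its own outputs and from all channels of all blocks. All nodes may share common randomness. A rate tuple is \emph{achievable with powers} $\vec{p}=(p_1,\ldots,p_L)$ if the error probability can be made to vanish as $n\to\infty$ while $\frac{1}{nT}\sum_b\E\|\vec{X}_l[b]\|^2\le p_l$ for all $l$. The sum capacity $C_{\mathrm{sum}}$ is the supremum of $\sum_kR_k$ under the constraint $\sum_lp_l\le P$.

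\begin{assumption}[Large network]\label{ass:large}
The positive numbers $N,T,P,\beta,\gamma$ are fixed, $L\le\beta K$, and $\vec{\Sigma}_{l,k}\preceq\gamma\vec{I}$ for all $l,k$.
\end{assumption}
This assumption is in force throughout. It describes a dense deployment in which the SNR of each RX remains bounded. All $o(K)$ terms are uniform over $L$, the covariance matrices, and the division of $P$ among the TXs.

\subsection{Team MMSE precoding}\label{ssec:tmmse}
In a linear scheme, TX $l$ sends $\sum_k\vec{t}_{l,k}U_k$ in each channel use. Here the $U_k$ are independent Gaussian code symbols, and $\vec{t}_{l,k}\in\mathbb{C}^N$ is a function of \eqref{eq:csit}. The hardening bound is the rate $\log(1+\mathrm{SINR}_k)$ obtained by regarding $\E[\sum_l\vec{g}_{l,k}^\herm\vec{t}_{l,k}]U_k$ as the signal and everything else as noise. It requires neither CSI at the RXs nor feedback.

For weights $\vec{w}\in\mathbb{R}_+^K$ and power prices $\lambda_1,\ldots,\lambda_L>0$, let
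\begin{equation}\label{eq:mse}
\mathrm{MSE}_k:=\E\Big[\Big\|\diag(\vec{w})^{\frac12}\sum_l\vec{H}_l\vec{t}_{l,k}-\vec{e}_k\Big\|^2+\sum_l\lambda_l\|\vec{t}_{l,k}\|^2\Big].
\end{equation}
The TMMSE precoders are the minimizers of \eqref{eq:mse}, given in closed form by \cite[Theorem~5]{team}. We use two facts from the uplink-downlink duality in \cite[Theorem~1]{team}:
\begin{itemize}
\item[(F1)] For any precoders, there are symbol powers for which the hardening rates are at least $-\log\mathrm{MSE}_k$ and the TX powers satisfy $\sum_l\lambda_lp_l\le\sum_kw_k$.
\item[(F2)] Every tuple of hardening rates with total power $P'$ is dominated by the tuple $(-\log\mathrm{MSE}_k)_k$ of the TMMSE precoders for $\vec{\lambda}=\vec{1}$ and some $\vec{w}$ with $\sum_kw_k\le P'$.
\end{itemize}
We have absorbed the power into the weights. Unequal prices in (F1) reduce to $\vec{\lambda}=\vec{1}$ when $\vec{H}_l$ is divided by $\sqrt{\lambda_l}$.

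\section{Sum capacity under unidirectional CSIT sharing}\label{sec:capacity}
Our results are expressed through a deterministic recursion. Given $(\vec{w},\vec{\lambda})$, set $\vec{\pi}_L:=\vec{w}$ and, for $l=L,\ldots,1$,
\begin{equation}\label{eq:recursion}
\vec{C}_l:=\Big(\lambda_l\vec{I}+\sum_k\pi_{l,k}\vec{\Sigma}_{l,k}\Big)^{-1},\quad
\tau_{l,k}:=\tr(\vec{\Sigma}_{l,k}\vec{C}_l),\quad
\pi_{l-1,k}:=\frac{\pi_{l,k}}{1+\pi_{l,k}\tau_{l,k}}.
\end{equation}
We associate with it the two functions
\begin{align}
R^{\mathrm{seq}}(\vec{w},\vec{\lambda})&:=\sum_k\log\Big(1+w_k\sum_l\tau_{l,k}\Big)=\sum_{l,k}\log(1+\pi_{l,k}\tau_{l,k}),\\
S(\vec{w},\vec{\lambda})&:=\sum_{l,k}\pi_{l,k}\tau_{l,k}=\sum_l(N-\lambda_l\tr\vec{C}_l)\le LN.\label{eq:S}
\end{align}
Both are invariant under a common scaling of $\vec{w}$ and $\vec{\lambda}$. Since $\pi_{l,k}\tau_{l,k}\le N\gamma w_k/\lambda_l$ and $0\le x-\log(1+x)\le x^2$ for $x\ge0$,
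\begin{equation}\label{eq:gap}
0\le S(\vec{w},\vec{\lambda})-R^{\mathrm{seq}}(\vec{w},\vec{\lambda})\le LN^2\gamma\,\frac{\max_kw_k}{\min_l\lambda_l}.
\end{equation}

\subsection{Achievable rates}
\begin{lemma}\label{lem:ach}
For every RX with $w_k>0$, the precoder
\begin{equation}\label{eq:precoder}
\vec{t}_{l,k}=\vec{C}_l\vec{H}_l^\herm\diag(\vec{\pi}_{l-1})\Big(w_k^{-\frac12}\vec{e}_k-\sum_{j<l}\vec{H}_j\vec{t}_{j,k}\Big)
\end{equation}
has $\mathrm{MSE}_k=\pi_{0,k}/w_k$. Consequently, both \eqref{eq:precoder} and TMMSE precoding achieve the sum rate $R^{\mathrm{seq}}(\vec{w},\vec{\lambda})$ with $\sum_l\lambda_lp_l\le\sum_kw_k$.
\end{lemma}
\begin{proof}
Fix $l$ and omit it where possible. The rows of $\vec{H}_l$ are independent and symmetric, and $\E(\vec{g}_k^\herm\vec{C}\vec{g}_k)^2=\tau_k^2+\tr(\vec{\Sigma}_k\vec{C}\vec{\Sigma}_k\vec{C})$. Hence
\[
\E[\vec{H}_l\vec{C}\vec{H}_l^\herm]=\diag(\tau_k),\qquad
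\E\big[\vec{H}_l\vec{C}\big(\vec{H}_l^\herm\diag(\vec{\pi}_l)\vec{H}_l+\lambda\vec{I}\big)\vec{C}\vec{H}_l^\herm\big]=\diag(\tau_k+\pi_{l,k}\tau_k^2).
\]
Write $\|\vec{e}\|_{\vec{\pi}}^2:=\sum_k\pi_k|e_k|^2$. For a fixed vector $\vec{e}$ and $\vec{t}=\vec{C}\vec{H}_l^\herm\diag(\vec{\pi}_{l-1})\vec{e}$, expanding the square gives
\[
\E\big[\|\vec{e}-\vec{H}_l\vec{t}\|_{\vec{\pi}_l}^2+\lambda\|\vec{t}\|^2\big]=\|\vec{e}\|_{\vec{\pi}_{l-1}}^2.
\]
Apply this for $l=L,\ldots,1$ to the residual in \eqref{eq:precoder}, which is independent of $\vec{H}_l$. The last statement follows from (F1) and $1/\pi_{0,k}=1/w_k+\sum_l\tau_{l,k}$.
\end{proof}
The matrices $\vec{C}_l$ depend only on channel statistics. By linearity, the TXs can therefore implement \eqref{eq:precoder} by forwarding one $K$-dimensional residual per channel use, as in \cite[Remark~2]{team}, using only matrix-vector products.

\begin{lemma}\label{lem:concave}
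The function $S(\cdot,\vec{\lambda})$ is concave and nondecreasing on $\mathbb{R}_+^K$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\pi_{l-1,k}=\min_{\vec{Y}\in\mathbb{C}^{N\times N}}\Big\{\pi_{l,k}\big|1-\tr(\vec{\Sigma}_{l,k}^{1/2}\vec{Y})\big|^2+\tr(\vec{Y}^\herm\vec{C}_l^{-1}\vec{Y})\Big\}.
\]
This is a minimum of nondecreasing affine functions of $\vec{\pi}_l$, so it is concave and nondecreasing in $\vec{\pi}_l$. The same holds for $N-\lambda_l\tr\vec{C}_l$, and both properties are preserved under composition.
\end{proof}

\subsection{A converse for arbitrary codes}
The next theorem bounds every code by the same recursion.
\begin{theorem}\label{th:converse}
For every $\epsilon>0$ there is $K_0=K_0(N,T,P,\beta,\gamma,\epsilon)$ with the following property. If $K\ge K_0$ and $\lambda_l\ge\epsilon K$ for all $l$, then every rate tuple achievable with powers $\vec{p}$, where $\sum_lp_l\le P$, satisfies
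\begin{equation}\label{eq:converse}
\sum_kR_k\le\sum_l\lambda_lp_l+\max_{\vec{w}\in[0,1]^K}\Big\{S(\vec{w},\vec{\lambda})-\sum_kw_k\Big\}+\epsilon K.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}
The proof adds the signal of TX $l$ to the sum of the preceding signals, and expands the mutual information to second order. The first-order term is a correlation with a vector of score functions, and the second-order term is a loss due to interference. Two facts limit their balance, whatever the code:
\begin{enumerate}
\item the scores are determined before $\vec{H}_l$ is revealed, so TX $l$ can act on them only through a random projection;
\item part of each score is receiver noise, which TX $l$ cannot predict.
\end{enumerate}
The resulting bound still contains Fisher informations which depend on the code. They cancel when the noise levels vary along the stripe as the adjoint variables of \eqref{eq:recursion}.

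\subsection{Optimality of team MMSE precoding}
\begin{theorem}\label{th:capacity}
Under the sum-power constraint,
\begin{equation}\label{eq:capacity}
C_{\mathrm{sum}}=\max_{\vec{w}\ge\vec{0},\ \sum_kw_k\le P}R^{\mathrm{seq}}(\vec{w},\vec{1})+o(K),
\end{equation}
and TMMSE precoding with the maximizing weights achieves $C_{\mathrm{sum}}-o(K)$ under the hardening bound. Under per-TX constraints $p_l>0$ with $\sum_lp_l\le P$, time sharing among TMMSE precoders achieves the sum capacity up to $o(K)$. Both statements also hold for the precoder \eqref{eq:precoder}.
\end{theorem}
\begin{proof}
The maximum in \eqref{eq:capacity} is achievable by Lemma~\ref{lem:ach}. For the upper bound, fix $\epsilon>0$ and consider
\begin{equation}\label{eq:program}
S^\star:=\max\Big\{S(\vec{v},\vec{1}):\ 0\le v_k\le\frac{1}{\epsilon K},\ \sum_kv_k\le P\Big\}.
\end{equation}
This is a convex program by Lemma~\ref{lem:concave}. Let $\mu\ge0$ be a Lagrange multiplier for its last constraint. Apply Theorem~\ref{th:converse} with $\lambda_l=\lambda:=\mu+\epsilon K$, and substitute $\vec{v}=\vec{w}/\lambda$. For $K\ge K_0$ we obtain
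\begin{equation}\label{eq:upper}
C_{\mathrm{sum}}\le\max_{0\le v_k\le1/(\epsilon K)}\Big\{S(\vec{v},\vec{1})+\lambda\Big(P-\sum_kv_k\Big)\Big\}+\epsilon K\le S^\star+(P+1)\epsilon K.
\end{equation}
By \eqref{eq:gap}, $S^\star$ exceeds the maximum in \eqref{eq:capacity} by at most $\beta N^2\gamma/\epsilon$. Since $\epsilon$ is arbitrary, \eqref{eq:capacity} follows.

For per-TX constraints, let $\varphi(\vec{p})$ be the supremum of the sum rates obtained by time sharing among the given precoders with average powers at most $\vec{p}$. This function is concave and nondecreasing, so it has a supergradient $\vec{\mu}\ge\vec{0}$ at $\vec{p}$. Take $\vec{\lambda}=\vec{\mu}+\epsilon K\vec{1}$, and let $\vec{w}$ attain the maximum in \eqref{eq:converse}. Lemma~\ref{lem:ach} and \eqref{eq:gap} give powers $\vec{p}'$ with $\vec{\lambda}^\T\vec{p}'\le\sum_kw_k$ and $S(\vec{w},\vec{\lambda})\le\varphi(\vec{p}')+\beta N^2\gamma/\epsilon$. Therefore
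\[
\sum_kR_k\le\varphi(\vec{p}')+\vec{\lambda}^\T(\vec{p}-\vec{p}')+\epsilon K+\frac{\beta N^2\gamma}{\epsilon}\le\varphi(\vec{p})+(P+1)\epsilon K+\frac{\beta N^2\gamma}{\epsilon}.\qedhere
\]
\end{proof}
\begin{remark}
The proof shows that a solution of the convex program \eqref{eq:program} gives weights whose sum rate is within $(P+1)\epsilon K+O(1/\epsilon)$ of capacity. It also shows that CSI at the RXs, delayed CSIT, and output feedback together increase the sum capacity by only $o(K)$, because the linear schemes use none of them.
\end{remark}

\section{Applications to radio stripes}\label{sec:applications}
\subsection{One nat per antenna}
Call a CSIT sharing pattern \emph{acyclic} if there is no cycle in the directed graph which has an edge $j\to l$ whenever TX $l\ne j$ knows the current $\vec{H}_j$. Local CSIT, parallel stripes, and trees which forward CSI towards the root are examples.
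\begin{corollary}\label{cor:nat}
For every acyclic pattern, the sum capacity is at most $LN+o(K)$. If $\vec{\Sigma}_{l,k}\succeq\gamma_0\vec{I}$ for all $l,k$, then a single stripe has
\[
C_{\mathrm{sum}}\ge LN\Big(1-\frac{2e^{2\beta N}}{\gamma_0P}\Big)-\beta N^2\gamma P.
\]
\end{corollary}
\begin{proof}
After a topological ordering, an acyclic pattern gives each TX no more information than \eqref{eq:csit}. The upper bound follows from \eqref{eq:S}, \eqref{eq:gap}, and \eqref{eq:capacity}. For the lower bound take $w_k=P/K$ and $\vec{\lambda}=\vec{1}$. Since $\sum_k\log(w_k/\pi_{0,k})\le\beta NK$, at least half of the RXs have $\pi_{l,k}\ge e^{-2\beta N}P/K$ for all $l$. Hence $\tr\vec{C}_l\le2Ne^{2\beta N}/(\gamma_0P)$, and we conclude by \eqref{eq:S} and \eqref{eq:gap}.
\end{proof}
Thus, if first $K$ and then $P$ grow, the capacity per antenna of such a stripe with $L$ proportional to $K$ tends to exactly one nat. Exceeding this value requires CSI to travel around a cycle.

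\subsection{Equal path loss}
\begin{corollary}\label{cor:iid}
If $\vec{\Sigma}_{l,k}=\vec{I}$ and $LN/K\to\alpha$, then $C_{\mathrm{sum}}/K$ converges to the solution $R$ of \eqref{eq:iid}. Equal weights give this rate to every RX in the limit.
\end{corollary}
\begin{proof}
By symmetry and Lemma~\ref{lem:concave}, $v_k=P/K$ solves \eqref{eq:program} for $\epsilon\le1/P$. By \eqref{eq:gap} and \eqref{eq:upper}, it suffices to compute the common rate $R_K$ given by Lemma~\ref{lem:ach} for these weights. With $y_l:=1/(K\pi_{l,k})$, the recursion reads $y_{l-1}=y_l+\frac NK\frac{y_l}{1+y_l}$. Thus $y_l+\log y_l$ increases by $N/K+O(K^{-2})$ at each step. Since $y_L=1/P$ and $y_0=e^{R_K}/P$, we get $R_K+(e^{R_K}-1)/P\to\alpha$.
\end{proof}
Equation \eqref{eq:iid} counts the antennas needed per RX: $(e^R-1)/P$ of them overcome the noise, and $R$ of them overcome the interference. For comparison, centralized zero-forcing gives $\log(1+(\alpha-1)P)$ when $\alpha>1$. At $\alpha=4$ and $P=100$, this is $5.71$ nats, whereas the stripe has capacity $3.63$ nats per RX.

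\subsection{Max-min fairness}
Theorem~\ref{th:capacity} does not extend to other points of the capacity region, even within a constant factor.
\begin{theorem}\label{th:fair}
For all integers $J,r\ge2$, there is a sequence of networks satisfying Assumption~\ref{ass:large}, with $N=1$ and $L=rK$, for which the following holds under the sum-power constraint when $K$ is large.
\begin{itemize}
\item[(a)] A nonlinear scheme which uses only the CSIT \eqref{eq:csit} gives every RX the rate $r-1$.
\item[(b)] Every time sharing among linear schemes, evaluated by the hardening bound, has
\[
\min_kR_k\le\frac{r+1}{1+\frac12+\cdots+\frac1J}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fair}.
\end{proof}
In these networks, RXs served by late TXs are strongly disturbed by early TXs. A late TX can remove this interference by a modulo operation, as in the cognitive radio channel \cite{devroye}, but lacks the power to subtract it linearly. The path-loss ratios in the proof are very large, so the theorem describes a worst case.

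\section{Concluding remarks}
In a large radio stripe, linear precoding and the hardening bound attain the Shannon sum capacity to first order. The loss with respect to centralized precoding is therefore due to the CSIT pattern, and cannot be recovered by better codes. Nonlinear precoding remains useful for fairness.

The converse is asymptotic. Its threshold $K_0$ comes from nested pigeonhole arguments and is too large to certify networks of practical size. The coherence length is arbitrary but fixed, and CSI acquisition is not charged. A converse for $T$ growing with $K$, the capacity with imperfect local CSI, and the full capacity region are not settled here.

\appendix
\section{Proofs}
\subsection{Proof of Theorem~\ref{th:converse}}\label{app:converse}
We may assume $\epsilon\le1/8$. The letter $c$ and the symbol $O(\cdot)$ involve constants which depend only on $(N,T,P,\beta,\gamma,\epsilon)$, and $c_0$ denotes such a constant which is also independent of $\epsilon$. It is enough to prove \eqref{eq:converse} with last term $c_0\epsilon K$, since we can then apply it with a smaller $\epsilon$. The proof uses Lemmas~\ref{lem:noise} and~\ref{lem:signal} of Appendix~\ref{app:expansions}, and three parameters $1\le\Lambda<\Lambda'$ and $0<\eta\le\epsilon$ which are chosen at the end.

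We regard complex signals as real vectors and multiply them by $\sqrt2$. With $D:=2T$, a block becomes
\[
\vec{y}_k=\sum_l\vec{G}_{l,k}\vec{x}_l+\vec{n}_k\in\mathbb{R}^D,\qquad\vec{n}_k\sim\mathcal{N}(\vec{0},\vec{I}),\qquad\frac1n\sum_b\E\|\vec{x}_l[b]\|^2\le Dp_l,
\]
where $\vec{G}_{l,k}$ represents the map $\vec{X}\mapsto\vec{g}_{l,k}^\herm\vec{X}$. A Hermitian $N\times N$ matrix $\vec{C}$ acts on $\mathbb{R}^{DN}$ as a symmetric matrix $\underline{\vec{C}}$, and
\begin{equation}\label{eq:real}
\tr\underline{\vec{C}}=D\tr\vec{C},\qquad
\E[\vec{G}_{l,k}\underline{\vec{C}}\vec{G}_{l,k}^\T]=\tr(\vec{\Sigma}_{l,k}\vec{C})\vec{I},\qquad
\E[\vec{G}_{l,k}^\T\vec{G}_{l,k}]=\underline{\vec{\Sigma}}_{l,k}.
\end{equation}
Let $\set{H}$ be the $\sigma$-field generated by all channels of all blocks and by the common randomness.

\medskip\noindent\emph{Step 1: Virtual noise levels.}
Define functions $V_l$ by $V_0(\vec{\pi}_0):=\epsilon\sum_k\pi_{0,k}$ and
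\[
V_l(\vec{\pi}_l):=N-\lambda_l\tr\vec{C}_l+V_{l-1}(\vec{\pi}_{l-1}),
\]
where $\vec{C}_l$ and $\vec{\pi}_{l-1}$ depend on $\vec{\pi}_l$ through \eqref{eq:recursion}. Let $\vec{w}$ maximize $V_L(\vec{w})-\sum_kw_k$ over $[0,1]^K$. From now on, \eqref{eq:recursion} is evaluated at this $\vec{w}$, and $\vec{\nu}_l:=\nabla V_l(\vec{\pi}_l)$. Optimality forces $w_k=0$ if $\nu_{L,k}<1$, and $w_k=1$ if $\nu_{L,k}>1$. Thus
\begin{equation}\label{eq:kkt}
(\nu_{L,k}-1)^+=w_k(\nu_{L,k}-1).
\end{equation}
The chain rule gives $\nu_{0,k}=\epsilon$ and
\[
\nu_{l,k}=\lambda_l\tr(\vec{\Sigma}_{l,k}\vec{C}_l^2)+\frac{\nu_{l-1,k}}{(1+\pi_{l,k}\tau_{l,k})^2}+\sum_j\nu_{l-1,j}\pi_{l-1,j}^2\tr(\vec{\Sigma}_{l,j}\vec{C}_l\vec{\Sigma}_{l,k}\vec{C}_l).
\]
All terms are nonnegative, $\pi_{l,k}\le1$, and $\|\vec{C}_l\|_{\mathrm{op}}\le1/\lambda_l\le1/(\epsilon K)$. Hence
\[
(1-c/K)\nu_{l-1,k}\le\nu_{l,k}\le\nu_{l-1,k}+\frac cK\big(1+\max_j\nu_{l-1,j}\big).
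\]
As $L\le\beta K$, it follows that $1/c\le\nu_{l,k}\le c$ and $\nu_{l,k}-\nu_{l-1,k}=O(1/K)$ for large $K$. Put
\[
\vec{\Omega}_l:=\vec{C}_l\Big(\lambda_l\vec{I}+\sum_k\nu_{l,k}\pi_{l,k}^2\vec{\Sigma}_{l,k}\Big)\vec{C}_l.
\]
Then
\begin{align}
\nu_{l,k}-\nu_{l-1,k}&=\tr(\vec{\Sigma}_{l,k}\vec{\Omega}_l)-2\nu_{l,k}\pi_{l,k}\tau_{l,k}+O(K^{-2}),\label{eq:adjoint}\\
\vec{\nu}_l^\T\vec{\pi}_l-\vec{\nu}_{l-1}^\T\vec{\pi}_{l-1}&=\lambda_l\tr(\vec{C}_l-\vec{\Omega}_l)+O(K^{-1}).\label{eq:telescope}
\end{align}
To obtain \eqref{eq:telescope}, multiply \eqref{eq:adjoint} by $\pi_{l,k}$ and sum over $k$. Then use $\pi_{l,k}-\pi_{l-1,k}=\pi_{l,k}^2\tau_{l,k}+O(K^{-2})$ and $\tr(\vec{C}_l^{-1}\vec{\Omega}_l)=\lambda_l\tr\vec{C}_l+\sum_k\nu_{l,k}\pi_{l,k}^2\tau_{l,k}$.

\medskip\noindent\emph{Step 2: Splitting the inputs.}
Fix a code. Write $\vec{x}_l=\vec{x}_l^{\mathrm s}+\vec{x}_l^{\mathrm m}+\vec{x}_l^{\mathrm h}$, where the three terms are $\vec{x}_l$ times the indicators that $K\|\vec{x}_l\|^2$ lies in $[0,\Lambda]$, $(\Lambda,\Lambda']$, and $(\Lambda',\infty)$. Realize the noise as $\vec{n}_k=\sqrt{1-\epsilon}\,\vec{n}_k'+\sqrt{\epsilon}\,\vec{n}_k''$ with independent standard Gaussian terms, and set
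\[
\vec{r}_{l,k}:=\sum_{j\le l}\vec{G}_{j,k}\vec{x}_j^{\mathrm s},\quad
\vec{y}_k':=\vec{r}_{L,k}+\sqrt{1-\epsilon}\,\vec{n}_k',\quad
\vec{y}_k'':=\sum_l\vec{G}_{l,k}(\vec{x}_l^{\mathrm m}+\vec{x}_l^{\mathrm h})+\sqrt{\epsilon}\,\vec{n}_k''.
\]
We give RX $k$ both $\vec{y}_k'$ and $\vec{y}_k''$, whose sum is $\vec{y}_k$. Let $O_k^{b-1}$ collect these observations over the blocks before $b$.

\medskip\noindent\emph{Step 3: Groups of receivers.}
For a block $b$ and a TX $l$, let $\vec{z}_1,\ldots,\vec{z}_K$ be new independent standard Gaussian vectors in $\mathbb{R}^D$. The data of RX $k$ at stage $(b,l)$, without and with its message, are
\[
\Delta_k^\circ:=\big(O_k^{b-1},\ \vec{r}_{l-1,k}[b]+\sqrt{\nu_{l,k}}\,\vec{z}_k\big),\qquad\Delta_k:=(M_k,\Delta_k^\circ).
\]
The CSIT constraint enters the proof through the following property:
\begin{equation}\label{eq:indep}
\vec{H}_l[b]\text{ is independent of }\big((\Delta_k,\vec{z}_k)_{k\le K},\text{ all other channels, common randomness}\big).
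\end{equation}
Let $\vec{\xi}:=\sqrt{K/\Lambda}\,\vec{x}_l^{\mathrm s}[b]$, so that $\|\vec{\xi}\|\le1$. For $s<K$ define
\[
\phi(s):=\E\Big[\big\|\E[\vec{\xi}|\set{H},\Delta_{\set{S}}]\big\|^2+\big\|\E[\vec{\xi}\vec{\xi}^\T|\set{H},\Delta_{\set{S}}]\big\|^2+\big\|\E[\vec{z}_k|\set{H},\Delta_{\set{S}},\Delta_k]\big\|^2+\big\|\E[\vec{z}_k|\set{H},\Delta_{\set{S}},\Delta_k^\circ]\big\|^2\Big].
\]
The outer expectation includes uniform choices of $b$, $l$, $k$, and of a set $\set{S}$ of $s$ RXs other than $k$. The function $\phi$ is nondecreasing and bounded by $2+2D$. Put $q:=2\lceil1/\epsilon\rceil$ and
\[
m_i:=q^i\big\lfloor\eta Kq^{-\lceil1/\eta\rceil}\big\rfloor,\qquad 0\le i\le\lceil1/\eta\rceil.
\]
Some $i<\lceil1/\eta\rceil$ satisfies $\phi(m_{i+1})-\phi(m_i)\le(2+2D)\eta$. Fix it, and let $m:=m_{i+1}/2\le\eta K/2$.

Using a uniformly random permutation, form $\lfloor K/m\rfloor$ disjoint groups of $m$ RXs, and choose in each group $\set{G}$ a subset $\set{G}^\circ$ of size $m_i+1\le2\epsilon m$. The first group, $\set{G}_0$, serves only as a reference. Sums over $\set{G}$ run over the other groups, whose number is bounded by a constant $c_\eta$ depending on $(\epsilon,\eta)$. Each RX belongs to one of the sets $\set{G}\setminus\set{G}^\circ$ with probability at least $1-3\epsilon$. With $F_{\set{G}}:=(\set{H},M_{\set{G}^\circ},O_{\set{G}}^{b-1})$, Fano's inequality and the chain rule give
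\begin{equation}\label{eq:fano}
(1-3\epsilon)T\sum_kR_k\le\frac1n\sum_b\sum_{\set{G}}\Big[I(M_{\set{G}};\vec{y}_{\set{G}}'|F_{\set{G}})+I(M_{\set{G}};\vec{y}_{\set{G}}''|\vec{y}_{\set{G}}',F_{\set{G}})\Big]+\delta_n,
\end{equation}
where $\delta_n\to0$ as $n\to\infty$. Here the right side is averaged over the permutation. Below, \emph{on average} means averaged over the permutation and over $(b,l)$.

Fix $(b,l)$ and a group $\set{G}$. Let $\av{\cdot}$ denote conditional expectation given $(\set{H},M_{\set{G}^\circ},\Delta_{\set{G}}^\circ)$, and $\av{\cdot}'$ conditional expectation given $(\set{H},\Delta_{\set{G}})$. Let $\set{C}$ be generated by $(\set{H},\Delta_{\set{G}_0})$. For $k\in\set{G}$, set
\[
\vec{d}_k:=\nu_{l,k}^{-1/2}\big(\av{\vec{z}_k}-\av{\vec{z}_k}'\big),\qquad f_k:=\E\|\vec{d}_k\|^2\le c.
\]
For RXs in $\set{G}_0$ or in no group, set $\vec{d}_k:=\vec{0}$ and $f_k:=0$. We claim that, on average,
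\begin{gather}
\E\big\|\av{\vec{\psi}}-\E[\vec{\psi}|\set{C}]\big\|^2+\E\big\|\av{\vec{\psi}}'-\E[\vec{\psi}|\set{C}]\big\|^2\le c\eta\quad\text{for }\vec{\psi}\in\{\vec{\xi},\vec{\xi}\vec{\xi}^\T\},\label{eq:plateau1}\\
\sum_k\E\big\|\E[\vec{d}_k|\set{C}]\big\|^2\le c\eta K.\label{eq:plateau2}
\end{gather}
Indeed, by Pythagoras' theorem, enlarging a uniform set $\set{S}$ within the range of sizes $[m_i,m_{i+1}]$ changes each conditional expectation in $\phi$ by at most $c\eta$ in mean square. The same bound holds between any intermediate $\sigma$-field and the larger one. The $\sigma$-fields of $\av{\cdot}$ and $\av{\cdot}'$ lie between those given by $\set{S}=\set{G}^\circ$ and $\set{S}=\set{G}\cup\set{G}_0$. The field $\set{C}$ is the one given by $\set{S}=\set{G}_0$. Comparing all three with $\set{G}\cup\set{G}_0$ proves \eqref{eq:plateau1}.

For \eqref{eq:plateau2}, use the sets $\set{G}^\circ\setminus\{k\}$ and $(\set{G}\cup\set{G}_0)\setminus\{k\}$. The fourth term of $\phi$ applies to $\av{\vec{z}_k}$ when $k\notin\set{G}^\circ$, and the third term applies in all other cases. Thus each of $\av{\vec{z}_k}$ and $\av{\vec{z}_k}'$ is within $c\eta$, in mean square on average, of a conditional expectation of $\vec{z}_k$ given a field containing $\set{C}$. The claim follows because $\E[\vec{z}_k|\set{C}]=\vec{0}$.

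\medskip\noindent\emph{Step 4: The contribution of one TX.}
In a fixed block, define
\[
\Psi_l:=\sum_{\set{G}}I\Big(M_{\set{G}};\big(\vec{r}_{l,k}+\sqrt{\nu_{l,k}}\,\vec{z}_k\big)_{k\in\set{G}}\,\Big|\,F_{\set{G}}\Big),\qquad\Psi_0=0.
\]
We bound $\Psi_l-\Psi_{l-1}$, omitting the index $l$ where possible. The symbol $\lesssim$ denotes an inequality up to an error which is on average at most $c(\Lambda^{3/2}\eta^{1/4}+K^{-1/2})$. Put
\[
\bar{\vec{x}}:=\E[\vec{x}_l^{\mathrm s}|\set{C}],\qquad\tilde{\vec{x}}:=\vec{x}_l^{\mathrm s}-\bar{\vec{x}},\qquad
\vec{u}_{\set{G}}:=\sum_{k\in\set{G}}\vec{G}_k^\T\vec{d}_k,\qquad\vec{u}:=\sum_{\set{G}}\vec{u}_{\set{G}},
\]
and $\vec{B}:=\sum_{\set{G}}\E[\vec{u}_{\set{G}}\vec{u}_{\set{G}}^\T|\set{C}]$, $\vec{A}:=\vec{B}+\lambda\vec{I}$.

We expand both $\Psi_{l-1}$ and $\Psi_l$, conditionally on $\set{H}$, around the system with signals $\vec{r}_{l-1,k}$ and noise levels $\nu_{l,k}$. For $\Psi_{l-1}$ we use Lemma~\ref{lem:noise}, with error $c(m/K)^2$ per group. For $\Psi_l$ we divide the observation of RX $k$ by $\sqrt{\nu_k}$ and use Lemma~\ref{lem:signal}. In that lemma, $\vec{E}$ stacks the matrices $\sqrt{\Lambda/(K\nu_k)}\,\vec{G}_k$ for $k\in\set{G}$, and $(\bar{\vec{\xi}},\bar{\vec{S}})$ are the first two moments of $\vec{\xi}$ given $\set{C}$. Since $\E\|\vec{E}\|^4\le c(\Lambda m/K)^2$, H\"older's inequality and \eqref{eq:plateau1} bound the average error per group by
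\[
c(\Lambda m/K)\eta^{1/4}+c(\Lambda m/K)^{3/2}.
\]
There are at most $K/m$ groups, $m\le\eta K$, and $\E\|\vec{x}_l\|^2\ge\E\|\tilde{\vec{x}}\|^2$. Therefore
\begin{equation}\label{eq:step}
\Psi_l-\Psi_{l-1}-\frac\lambda2\E\|\vec{x}_l\|^2\lesssim\E[\vec{u}^\T\bar{\vec{x}}]+\E\Big[\vec{u}^\T\tilde{\vec{x}}-\frac12\tilde{\vec{x}}^\T\vec{A}\tilde{\vec{x}}\Big]-\frac12\sum_k(\nu_{l,k}-\nu_{l-1,k})f_k.
\end{equation}

By \eqref{eq:indep}, the vectors $\vec{d}_k$, $\vec{z}_k$, and the conditional moments of the $\vec{d}_k$ given $\set{C}$ are jointly independent of $\vec{H}_l[b]$. The matrices $\vec{G}_k$ are independent and centered, and $\|\bar{\vec{x}}\|^2\le\Lambda/K$. Hence, by \eqref{eq:plateau2},
\[
\E[\vec{u}^\T\bar{\vec{x}}]\le\sqrt{\Lambda/K}\,\Big(\sum_k\E\big\|\vec{G}_k^\T\E[\vec{d}_k|\set{C}]\big\|^2\Big)^{1/2}\lesssim0.
\]

For the second term of \eqref{eq:step}, let
\[
\vec{v}:=\underline{\vec{C}}\sum_{k=1}^K\sqrt{\nu_k}\,\pi_k\vec{G}_k^\T\vec{z}_k,\qquad
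\vec{V}:=\underline{\vec{C}}\Big(\sum_{k=1}^K\nu_k\pi_k^2\vec{G}_k^\T\vec{G}_k\Big)\underline{\vec{C}},
\]
where, for $k\in\set{G}_0$, we replace $\vec{z}_k$ by an independent copy. Given $(\set{C},\tilde{\vec{x}})$, the vector $\vec{v}$ is centered with covariance $\vec{V}$. We may thus replace $\vec{u}$ by $\vec{u}+\vec{A}\vec{v}$ before completing the square, which gives
\begin{equation}\label{eq:square}
\E\Big[\vec{u}^\T\tilde{\vec{x}}-\frac12\tilde{\vec{x}}^\T\vec{A}\tilde{\vec{x}}\Big]\le\frac12\E[\vec{u}^\T\vec{A}^{-1}\vec{u}]+\E[\vec{u}^\T\vec{v}]+\frac12\E\tr(\vec{A}\vec{V}).
\end{equation}
The signal of TX $l$ no longer appears on the right side. Changing the sign of all $\vec{G}_k$ with $k\in\set{G}$ preserves the joint law of the remaining variables. It leaves $\vec{A}$ unchanged and changes the sign of $\vec{u}_{\set{G}}$ only. The cross terms between groups therefore vanish, and
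\[
\E[\vec{u}^\T\vec{A}^{-1}\vec{u}]=\E\tr(\vec{A}^{-1}\vec{B})=DN-\lambda\E\tr\vec{A}^{-1}\le DN-2\lambda\tr\underline{\vec{C}}+\lambda\E\tr(\vec{A}\underline{\vec{C}}^2).
\]
The last step uses $\vec{A}^{-1}\succeq2\underline{\vec{C}}-\underline{\vec{C}}\vec{A}\underline{\vec{C}}$. Next, \eqref{eq:real} and Lemma~\ref{lem:noise} give
\[
\E[\vec{u}^\T\vec{v}]=\sum_k\sqrt{\nu_k}\,\pi_k\tau_k\E[\vec{d}_k^\T\vec{z}_k]=-\sum_k\nu_k\pi_k\tau_kf_k.
\]
Finally, $\lambda\underline{\vec{C}}^2+\E\vec{V}=\underline{\vec{\Omega}}$, and independence gives $\E\|\vec{V}-\E\vec{V}\|^2\le cK^{-3}$. The vector $\vec{u}_{\set{G}}$ is a difference of two conditional expectations of $\sum_{k\in\set{G}}\vec{G}_k^\T\vec{z}_k/\sqrt{\nu_k}$. Hence $\E\|\vec{u}_{\set{G}}\|^4\le cm^2$ and $\E\|\vec{B}\|^2\le cK^2$. By the Cauchy--Schwarz inequality and \eqref{eq:real},
\[
\E\tr\big(\vec{A}(\lambda\underline{\vec{C}}^2+\vec{V})\big)=\lambda\tr\underline{\vec{\Omega}}+\sum_k\tr(\vec{\Sigma}_k\vec{\Omega})f_k+O(K^{-1/2}).
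\]
The right side of \eqref{eq:square} is thus at most
\[
T(N-2\lambda\tr\vec{C}+\lambda\tr\vec{\Omega})+\frac12\sum_k\big(\tr(\vec{\Sigma}_k\vec{\Omega})-2\nu_k\pi_k\tau_k\big)f_k+O(K^{-1/2}).
\]
By \eqref{eq:adjoint}, the sum over $k$ cancels the last term of \eqref{eq:step} up to $O(1/K)$. Using \eqref{eq:telescope}, we arrive at
\begin{equation}\label{eq:onetx}
\Psi_l-\Psi_{l-1}\lesssim\frac{\lambda_l}{2}\E\|\vec{x}_l\|^2+T\big(N-\lambda_l\tr\vec{C}_l-\vec{\nu}_l^\T\vec{\pi}_l+\vec{\nu}_{l-1}^\T\vec{\pi}_{l-1}\big).
\end{equation}

The terms in parentheses add up to $V_L(\vec{w})-\vec{\nu}_L^\T\vec{w}$. By Lemma~\ref{lem:noise}, changing the noise level of RX $k$ from $\nu_{L,k}$ to $1-\epsilon$ increases $\Psi_L$ by at most
\[
T\Big(\log\frac{\nu_{L,k}}{1-\epsilon}\Big)^+\le T\big((\nu_{L,k}-1)^++2\epsilon\big).
\]
Let $\Theta$ be the maximum in \eqref{eq:converse}, so that $V_L(\vec{w})-\sum_kw_k\le\Theta+\epsilon K$. Summing \eqref{eq:onetx} over $l$, averaging, and applying \eqref{eq:kkt}, we obtain
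\begin{equation}\label{eq:small}
\frac{1}{nT}\sum_b\sum_{\set{G}}I(M_{\set{G}};\vec{y}_{\set{G}}'|F_{\set{G}})\le\sum_l\lambda_lp_l+\Theta+3\epsilon K+cK\big(\Lambda^{3/2}\eta^{1/4}+K^{-1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 5: The remaining inputs.}
Let $\vec{G}_{\set{G}}$ be the real channel matrix from all TXs to the group $\set{G}$, and let $\Gamma:=\|\vec{H}[b]\|_{\mathrm{op}}^2/K$. Adding an independent centered Gaussian matrix to $\vec{H}[b]$ makes its entries i.i.d.\ $\CN(0,\gamma)$. Jensen's inequality and the standard tail bound for the norm of a Gaussian matrix \cite[Theorem~II.13]{ds} therefore give $\E(\Gamma-c_0)^+\to0$ for a suitable $c_0$.

The second mutual information in \eqref{eq:fano} is at most $I(\vec{x}^{\mathrm m},\vec{x}^{\mathrm h};\vec{y}_{\set{G}}''|\set{H})$. Splitting the noise into two halves bounds it by
\[
I\big(\vec{x}^{\mathrm m};\vec{G}_{\set{G}}\vec{x}^{\mathrm m}+\sqrt{\epsilon/2}\,\vec{z}\,\big|\,\set{H}\big)+I\big(\vec{x}^{\mathrm h};\vec{G}_{\set{G}}\vec{x}^{\mathrm h}+\sqrt{\epsilon/2}\,\vec{z}\,\big|\,\set{H}\big),
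\]
with $\vec{z}$ standard Gaussian. The first term is at most $\E\|\vec{G}_{\set{G}}\vec{x}^{\mathrm m}\|^2/\epsilon$. Since $\|\vec{x}^{\mathrm m}\|^2\le\beta\Lambda'$, its sum over the groups is at most
\[
\frac K\epsilon\E\big[\Gamma\|\vec{x}^{\mathrm m}\|^2\big]\le\frac{c_0K}{\epsilon}\E\|\vec{x}^{\mathrm m}\|^2+o(K).
\]
In the second term, the observation is a degraded version of $\sqrt{2K\Gamma/\epsilon}\,\vec{x}^{\mathrm h}$ in standard Gaussian noise. Put $q_l:=\Pr(\vec{x}_l^{\mathrm h}\ne\vec{0}|\set{H})$ and $e_l:=\E[\|\vec{x}_l\|^2|\set{H}]$. We treat the TXs separately, and first reveal whether $\vec{x}_l^{\mathrm h}$ vanishes. With $h_2$ the binary entropy, this bounds the second term by
\[
\sum_l\E\Big[h_2(q_l)+\frac{DN}{2}q_l\log\Big(1+\frac{2K\Gamma e_l}{\epsilon q_l}\Big)\Big]\le c\sum_l\E\Big[\sqrt{q_l}\big(1+\sqrt\Gamma+\sqrt{Ke_l}\big)\Big].
\]
Here we used $h_2(q)\le2\sqrt q$ and $\log(1+xy)\le\sqrt x+\sqrt y$. Averaged over $b$, we have $\sum_l\E e_l\le DP$ and $\sum_l\E q_l\le DPK/\Lambda'$. By the Cauchy--Schwarz inequality, the average of the last display is at most $cK/\sqrt{\Lambda'}$.

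\medskip\noindent\emph{Step 6: Choice of the parameters.}
Let $e(\Lambda,\Lambda'):=\frac1n\sum_b\E\|\vec{x}^{\mathrm m}[b]\|^2$. Combining \eqref{eq:fano}, \eqref{eq:small}, and Step~5 gives
\[
(1-3\epsilon)\sum_kR_k\le\sum_l\lambda_lp_l+\Theta+K\Big(3\epsilon+c\Lambda^{3/2}\eta^{1/4}+\frac{cc_\eta}{\sqrt{\Lambda'}}+\frac{c_0}{\epsilon}e(\Lambda,\Lambda')\Big)+o(K)+\delta_n.
\]
For fixed parameters, the term $o(K)$ is uniform over codes and prices. Given $\Lambda$, choose $\eta$ so that $c\Lambda^{3/2}\eta^{1/4}\le\epsilon$, and then $\Lambda'=\Lambda'(\Lambda)>\Lambda$ so that $cc_\eta/\sqrt{\Lambda'}\le\epsilon$. Starting from $\Lambda_1:=1$, set $\Lambda_{j+1}:=\Lambda'(\Lambda_j)$ for $j\le\lceil\epsilon^{-2}\rceil$. These finitely many values depend neither on $K$ nor on the code.

The intervals $(\Lambda_j,\Lambda_{j+1}]$ are disjoint, so for every code one of them has $e(\Lambda_j,\Lambda_{j+1})\le DP\epsilon^2$. Using that interval and letting $n\to\infty$, we get, for all large $K$,
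\[
(1-3\epsilon)\sum_kR_k\le\sum_l\lambda_lp_l+\Theta+c_0\epsilon K.
\]
The special case $\lambda_l=\epsilon K$, together with $\Theta\le LN$, shows that $\sum_kR_k\le c_0K$. The factor $1-3\epsilon$ can thus be absorbed into the last term. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:fair}}\label{app:fair}
Divide the RXs into $J$ classes of size $\kappa$, and let $i(k)$ be the class of RX $k$. Divide the stripe into $J$ consecutive segments of $r\kappa$ TXs. The path gain from segment $j$ to class $i$ is $a_i/a_j$ if $j\le i$, and zero otherwise. The numbers $0<a_1<\cdots<a_J$ are chosen below, independently of $\kappa$. Let $P:=2Je^r$ and $\gamma:=a_J/a_1$.

\medskip\noindent\emph{Part (a).}
Let segment $i$ serve class $i$ with power $2e^r$ and the precoder \eqref{eq:precoder}. Ignoring the other segments, Corollary~\ref{cor:iid} gives $\log(1+\mathrm{SINR}_k)\ge r-\frac12$ for large $\kappa$. Later segments do not reach class $i$. The signal $s_k$ which RX $k$ receives from earlier segments is known to every TX of segment $i$.

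We remove $s_k$ by the dithered modulo scheme of \cite{esz}. Normalize the mean gain of the desired symbol to one. Replace that symbol by $U_k=(c_k-\omega s_k+\delta_k)\bmod\Pi$, where $\Pi$ is a centered square, $c_k\in\Pi$ is the code symbol, $\delta_k$ is an independent uniform dither, and $\omega=\mathrm{SINR}_k/(1+\mathrm{SINR}_k)$. The $U_k$ are uniform, mutually independent, and independent of code symbols and channels. If $\Pi$ is scaled to the original symbol power $\sigma_k^2$, all powers and SINRs are unchanged.

The RX computes $(\omega y_k-\delta_k)\bmod\Pi$. This equals, modulo $\Pi$, the sum of $c_k$ and an independent term of power $\sigma_k^2/(1+\mathrm{SINR}_k)$. Since $\Pi$ has area $6\sigma_k^2$, a uniform input achieves at least $\log(1+\mathrm{SINR}_k)-\log(\pi e/6)>r-1$.

\medskip\noindent\emph{Part (b).}
We show that, for large $\kappa$, every linear scheme of any total power $P'$ satisfies
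\begin{equation}\label{eq:weighted}
\sum_k\frac{R_k}{i(k)}\le\Big(r+\frac12+\frac{P'}{2P}\Big)\kappa.
\end{equation}
Averaging \eqref{eq:weighted} over a time sharing proves (b). By (F2), we need only consider TMMSE precoders with $\sum_kw_k\le P'$, and we omit RXs of zero weight.

Minimize \eqref{eq:mse} successively over $\vec{t}_{L,k},\ldots,\vec{t}_{1,k}$. At each step, the remaining cost is a quadratic form in the residual, and its expectation is diagonal by the symmetry of the fading. This gives $R_k=\log(w_k/\rho_{0,k})$, where $\vec{\rho}_L=\vec{w}$ and
\[
\rho_{l-1,k}=\E\Big[\frac{\rho_{l,k}}{1+\rho_{l,k}\chi_{l,k}}\Big],\qquad\chi_{l,k}:=\frac{|g_{l,k}|^2}{1+\sum_{k'\ne k}\rho_{l,k'}|g_{l,k'}|^2}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
1/\rho_{l-1,k}\le1/\rho_{l,k}+\E\chi_{l,k}.
\end{equation}
In particular, $\sum_kR_k\le K\log(1+\gamma rP')$. This proves \eqref{eq:weighted} for all $P'$ above some $P_1$ which is independent of $\kappa$.

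Suppose $P'\le P_1$, and put $\theta:=1/(2J+4)$. Let $B_j:=\sum_k\log(\rho_{jr\kappa,k}/\rho_{(j-1)r\kappa,k})$ be the contribution of segment $j$ to the sum rate. Then $B_1+\cdots+B_j$ is a TMMSE sum rate of the stripe formed by the first $j$ segments, with power at most $P_1$. By Corollary~\ref{cor:nat}, for large $\kappa$,
\begin{equation}\label{eq:segments}
B_1+\cdots+B_j\le(jr+\theta)\kappa,\qquad j=1,\ldots,J.
\end{equation}
The case $j=J$ proves \eqref{eq:weighted} for $P'\ge P_0:=2P(Jr+1)$.

Now suppose also that $P'\le P_0$. If all $B_j<\theta\kappa$, there is nothing to prove. Otherwise, let $j$ be the largest index with $B_j\ge\theta\kappa$. We claim that the classes before $j$ have total rate at most $\theta\kappa$. With \eqref{eq:segments}, this gives
\[
\sum_k\frac{R_k}{i(k)}\le\theta\kappa+\frac{(jr+\theta)\kappa+J\theta\kappa}{j}\le\Big(r+\frac12\Big)\kappa,
\]
as required.

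To prove the claim, set $v_k:=w_ka_{i(k)}/a_j$ for the RXs with $i(k)\ge j$. Then $\sum_kv_k\le P_0a_J/a_j$, and \eqref{eq:jensen} gives $\theta\kappa\le\sum_k\log(1+r\kappa v_k)$. Choose $c>0$ so small that
\[
Jrc+2c\log\Big(1+\frac{rP_0a_J}{2ca_j}\Big)<\theta.
\]
By concavity of the logarithm, at least $2c\kappa$ of these RXs have $v_k\ge c/\kappa$. By \eqref{eq:segments}, at most $c\kappa$ RXs have a rate above $(Jr+1)/c$. Hence at least $c\kappa$ RXs in the classes $j,\ldots,J$ satisfy
\[
a_{i(k)}\rho_{l,k}\ge c'a_j/\kappa\quad\text{for all }l,\qquad c':=ce^{-(Jr+1)/c}.
\]
These RXs hear every TX heard by a class before $j$. The reciprocal of a sum of $s\ge2$ independent unit exponentials has mean $1/(s-1)$. Thus, if $c\kappa\ge2$, every RX with $i(k)<j$ has $\E\chi_{l,k}\le2a_{j-1}/(cc'a_j)$ for all $l$. By \eqref{eq:jensen}, the total rate of the classes before $j$ is at most $2P_0Jr\kappa\,a_{j-1}/(cc'a_j)$.

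The constants $c,c'$ depend only on $J$, $r$, and $a_J/a_j$. We can therefore choose $a_{j-1}/a_j$, successively for $j=J,\ldots,2$, so small that this bound is at most $\theta\kappa$. \hfill$\square$

\subsection{Expansions of mutual information in Gaussian noise}\label{app:expansions}
In this section $M$ and $F$ are arbitrary random variables, $\vec{r}$ is a bounded real random vector, and $\vec{z}$ is a standard Gaussian vector independent of all the other given variables. For an observation $\vec{y}$, we write $\av{\cdot}$ and $\Cov$ for the conditional mean and covariance given $(F,\vec{y})$. A prime indicates additional conditioning on $M$. Boundedness of the signals justifies all differentiations under the integral sign.

\begin{lemma}[Changing the noise]\label{lem:noise}
Let $\vec{y}$ have components $\vec{y}_k=\vec{r}_k+\sqrt{\nu_k}\,\vec{z}_k\in\mathbb{R}^D$. Put $I(\vec{\nu}):=I(M;\vec{y}|F)$, $\vec{d}_k:=(\av{\vec{z}_k}-\av{\vec{z}_k}')/\sqrt{\nu_k}$, and $f_k:=\E\|\vec{d}_k\|^2$. Then
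\[
f_k\le\frac{D}{\nu_k},\qquad\E[\vec{d}_k^\T\vec{z}_k]=-\sqrt{\nu_k}f_k,\qquad\frac{\partial I}{\partial\nu_k}=-\frac{f_k}{2},\qquad\Big|\frac{\partial^2I}{\partial\nu_j\partial\nu_k}\Big|\le\frac{c}{\nu_j\nu_k},
\]
where $c$ depends only on $D$.
\end{lemma}
\begin{proof}
The first two statements follow from $\nu_kf_k=\E\|\av{\vec{z}_k}'\|^2-\E\|\av{\vec{z}_k}\|^2$. Let $p$ be the density of $\vec{y}$ given $F$, and $h:=h(\vec{y}|F)$. De Bruijn's identity and its derivative \cite{gsv,payaro} read
\[
\frac{\partial h}{\partial\nu_k}=\frac12\E\|\nabla_k\log p\|^2,\qquad\frac{\partial^2h}{\partial\nu_j\partial\nu_k}=-\frac12\E\|\nabla_j\nabla_k^\T\log p\|^2.
\]
Here $\nabla_k\log p=-\av{\vec{z}_k}/\sqrt{\nu_k}$ and $\nabla_j\nabla_k^\T\log p=(\Cov(\vec{z}_j,\vec{z}_k)-\delta_{jk}\vec{I})/\sqrt{\nu_j\nu_k}$. The numerator of the last expression has a second moment bounded in terms of $D$. Subtracting the same identities conditioned on $M$ completes the proof.
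\end{proof}

\begin{lemma}[Adding a signal]\label{lem:signal}
Let $\vec{y}=\vec{r}+\vec{z}$, and let $\vec{E}$ be a fixed matrix with $\sigma:=\|\vec{E}\|$. Let $\vec{\xi},\bar{\vec{\xi}}$ be random vectors and $\bar{\vec{S}}$ a random symmetric matrix, all of norm at most one. Suppose that each of
\[
\av{\vec{\xi}}-\bar{\vec{\xi}},\qquad\av{\vec{\xi}}'-\bar{\vec{\xi}},\qquad\av{\vec{\xi}\vec{\xi}^\T}-\bar{\vec{S}},\qquad\av{\vec{\xi}\vec{\xi}^\T}'-\bar{\vec{S}}
\]
has mean square norm at most $\delta^2$. Then, with $\vec{u}:=\vec{E}^\T(\av{\vec{z}}-\av{\vec{z}}')$,
\[
I(M;\vec{y}+\vec{E}\vec{\xi}|F)-I(M;\vec{y}|F)=\E[\vec{u}^\T\vec{\xi}]-\frac12\E\big[\vec{u}^\T(\bar{\vec{S}}-\bar{\vec{\xi}}\bar{\vec{\xi}}^\T)\vec{u}\big]+O\big(\sigma^2\sqrt\delta+\sigma^3\big),
\]
with an absolute implied constant. The vector $\vec{\xi}$ may depend arbitrarily on $(M,F,\vec{r})$.
\end{lemma}
\begin{proof}
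We may assume $\delta\le2$. Let $\vec{y}_\theta:=\vec{r}+\theta\vec{E}\vec{\xi}+\vec{z}$ have density $p_\theta$ given $F$. Put $h(\theta):=h(\vec{y}_\theta|F)$ and $\vec{\zeta}:=\vec{E}^\T\vec{z}$, so that $\E\|\vec{\zeta}\|^4\le3\sigma^4$. With brackets referring to $\vec{y}_\theta$,
\[
\nabla\log p_\theta=-\av{\vec{z}},\qquad\nabla^2\log p_\theta=\Cov(\vec{z})-\vec{I},\qquad\partial_\theta\log p_\theta=\av{\vec{\xi}^\T\vec{\zeta}}.
\]
Write $h(\theta)$ as $-\E\log p_{\theta_0}(\vec{y}_\theta)$ minus the relative entropy of $p_\theta$ with respect to $p_{\theta_0}$, and differentiate at $\theta=\theta_0$. Denoting derivatives by dots, we get
\begin{equation}\label{eq:hessian}
\dot h=\E\big[\vec{\xi}^\T\av{\vec{\zeta}}\big],\qquad\ddot h=\E\big[\|\vec{E}\vec{\xi}\|^2-\vec{\xi}^\T\Cov(\vec{\zeta})\vec{\xi}-\av{\vec{\xi}^\T\vec{\zeta}}^2\big].
\end{equation}

To bound the third derivative, let $(\vec{\xi}_i,\vec{\zeta}_i)$ be conditionally independent samples from the posterior. A polynomial $\psi$ in $s$ samples has expectation equal to the integral of $p_\theta^{1-s}$ times the prior average of $\psi$ and $s$ Gaussian likelihoods. Differentiating this integral gives
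\[
\frac{d}{d\theta}\E\av{\psi}=\E\Big\langle\psi\Big(\sum_{i\le s}\vec{\xi}_i^\T\vec{\zeta}_i-(s-1)\vec{\xi}_{s+1}^\T\vec{\zeta}_{s+1}\Big)-\sum_{i\le s}(\vec{E}^\T\vec{E}\vec{\xi}_i)^\T\nabla_{\vec{\zeta}_i}\psi\Big\rangle.
\]
The part of $\ddot h$ which depends on $\theta$ consists of three terms of the form $\E\av{(\vec{\xi}_{i}^\T\vec{\zeta}_{j})(\vec{\xi}_{i'}^\T\vec{\zeta}_{j'})}$. Each $\vec{\zeta}_j$ has the law of $\vec{\zeta}$, so H\"older's inequality gives $\dddot h=O(\sigma^3)$. The same formulas hold conditionally on $M$. Consequently, $I(\theta):=I(M;\vec{y}_\theta|F)$ satisfies
\[
I(1)-I(0)=\E[\vec{u}^\T\vec{\xi}]+\tfrac12\ddot I(0)+O(\sigma^3).
\]

From now on $\theta=0$. Put $\vec{S}:=\av{\vec{\xi}\vec{\xi}^\T}$ and $\vec{S}':=\av{\vec{\xi}\vec{\xi}^\T}'$. The law of total covariance gives $\av{\Cov'(\vec{\zeta})}=\Cov(\vec{\zeta})-\av{\vec{u}\vec{u}^\T}$. Hence \eqref{eq:hessian} yields
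\begin{equation}\label{eq:second}
\ddot I(0)=\E\tr\big((\vec{S}'-\vec{S})\Cov'(\vec{\zeta})\big)-\E[\vec{u}^\T\vec{S}\vec{u}]+\E\big(\av{\vec{\xi}^\T\vec{\zeta}}-\av{\vec{\xi}^\T\vec{\zeta}}'\big)^2.
\end{equation}
By the Cauchy--Schwarz inequality, the first two terms add up to $-\E[\vec{u}^\T\bar{\vec{S}}\vec{u}]+O(\sigma^2\delta)$. For the last term, write
\[
\av{\vec{\xi}^\T\vec{\zeta}}=\bar{\vec{\xi}}^\T\av{\vec{\zeta}}+\vec{a}^\T\av{\vec{\zeta}}+\varkappa,\qquad\vec{a}:=\av{\vec{\xi}}-\bar{\vec{\xi}},\qquad\varkappa:=\tr\Cov(\vec{\xi},\vec{\zeta}).
\]
Since $\|\vec{a}\|\le2$, we have $\E(\vec{a}^\T\av{\vec{\zeta}})^2=O(\sigma^2\delta)$.

It remains to bound $\varkappa$. Let $\partial_i$ be the derivative with respect to $\vec{z}$ in the direction of the $i$-th column of $\vec{E}$, with all other given variables fixed. Differentiating the posterior gives
\[
\sum_i\partial_ia_i=-\varkappa,\qquad\partial_i\varkappa=-\Big\langle(\vec{\xi}-\av{\vec{\xi}})^\T(\vec{\zeta}-\av{\vec{\zeta}})\,(\zeta_i-\av{\zeta_i})\Big\rangle.
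\]
Gaussian integration by parts gives $\E\sum_i\partial_i(\varkappa a_i)=\E[\varkappa\,\vec{a}^\T\vec{\zeta}]$. Therefore
\[
\E\varkappa^2=\E\sum_ia_i(\partial_i\varkappa-\varkappa\zeta_i)=O(\sigma^2\delta).
\]
The same argument applies to the primed brackets. Thus $\av{\vec{\xi}^\T\vec{\zeta}}-\av{\vec{\xi}^\T\vec{\zeta}}'$ differs from $\bar{\vec{\xi}}^\T\vec{u}$ by $O(\sigma^2\delta)$ in mean square. The last term of \eqref{eq:second} is then $\E(\bar{\vec{\xi}}^\T\vec{u})^2+O(\sigma^2\sqrt\delta)$, which proves the lemma.
\end{proof}

\end{document}
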